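# Inferring the dissipation that time irreversibility misses from the shape of waiting time distributions

Claude

*Autonomous unpublished manuscript*

**The asymmetry of waiting times under time reversal bounds the entropy production of a partially observed system, even when no current is visible. This bound ignores events that are their own time reverse, and it assigns no cost to the sharpness of a waiting time distribution. Here we recover both contributions. For every finite Markov network, we prove that the entropy production is at least the irreversibility estimator plus an explicit functional of the return time distributions. We then prove a convolution theorem: in the limit of sharp timing, a passage that produces entropy $\sigma$ carries an independent Gaussian timing error of relative variance $2/\sigma$. This gives the least dissipation, to leading order and over hidden networks of any size, behind narrow waiting time peaks of arbitrary shape. The resulting bound can be infinitely larger than those based on irreversibility or on variances, and we construct networks that attain it.**

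## I. Introduction

The free energy consumed by a molecular machine can rarely be measured directly, because most of its states are hidden. It must instead be bounded from the statistics of a few visible events [1]. A general bound is the Kullback-Leibler divergence (KLD) between the observed trajectory and its time reverse [2]. Martínez, Bisker, Horowitz and Parrondo evaluated this divergence for semi-Markov processes [3]. Their estimator $\dot S_{\rm KLD}$ compares the waiting time distributions of opposite sequences of jumps, and it can stay positive at stalling. The approach was extended to observed transitions [4,5]. Gu recently sharpened those extensions by reconstructing the hidden excursions between the end states of the observed transitions [6].

Waiting times also carry information that is symmetric under time reversal. At equilibrium, a dwell time distribution is a mixture of exponentials [7]. Skinner and Dunkel computed numerically the least dissipation compatible with a given dwell time variance [8], and Pietzonka and Coghi derived analytic variance bounds for the time between ticks [9]. For a small relative variance $\epsilon^2$, both give a cost of about $2/\epsilon^2$ per event, as in the thermodynamic uncertainty relation [10–12]. Aznagulov bounded the dissipation by the relative entropy between the dwell time density and the mixtures of exponentials [13]. One can also minimize numerically over hidden models of fixed size [14,15].

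Two gaps remain. First, the symmetric bounds are alternatives to $\dot S_{\rm KLD}$, and they cannot simply be added to it, since both may detect the same dissipation. Second, they miss most of the cost of a general sharp feature. A second peak or a heavy tail ruins a variance bound, and the bound of Ref. [13] grows at most logarithmically with the height of a peak.

In this work, we address both gaps. We first show which symmetric bounds can be added to $\dot S_{\rm KLD}$, and derive an explicit one. Next, we prove the convolution theorem and use it to obtain the optimal bound for narrow peaks, which depends on their full shape and on their observed irreversibility. Finally, we show that the additive bound is strictly better than $\dot S_{\rm KLD}$ for the molecular motor of Ref. [3] in a natural range of rates. Proofs are given in Methods.

## II. Results

### A. Passages through a hidden network

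Consider a finite, irreducible Markov jump process in its steady state, with $k_{\rm B}=1$. Let $p_x$ be the occupation of state $x$ and $F_{xy}$ the mean number of jumps $x\to y$ per unit time. We assume $F_{xy}>0$ exactly when $F_{yx}>0$. For each edge we write

$$J_{xy}=F_{xy}-F_{yx},\qquad A_{xy}=\ln\frac{F_{xy}}{F_{yx}},\qquad c_{xy}=\frac{F_{xy}+F_{yx}}2 .$$

The entropy production rate is $\dot S=\sum_{\rm edges}JA$.

The observer resolves some states $a,b,\dots$, which we call *ports*, and sees the others as a single hidden state $H$. A *passage* begins with a jump from a port $a$ into $H$ and ends at the next arrival at a port $b$, possibly $b=a$. It has a duration $T$ and an entropy $\sigma$, the sum of $A_{xy}$ over all its jumps.

Let $\mathcal N[f]$ be the mean sum of $f$ over passages per unit time, and $\mathcal N_{ab}[f]$ its restriction to passages from $a$ to $b$. The total passage rate is $\nu=\mathcal N[1]$. The edges touching $H$ dissipate at the rate $\dot S_H=\mathcal N[\sigma]$.

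The observer measures the density $n_{ab}(t)$ of $T$ under $\mathcal N_{ab}$, and hence the apparent entropy of a passage,

$$\ell=\ln\frac{n_{ab}(T)}{n_{ba}(T)} .$$

The estimator of Ref. [3] is $\dot S_{\rm KLD}=\dot S_{\rm vis}+\mathcal N[\ell]$, where $\dot S_{\rm vis}$ is the dissipation on edges between ports (see Methods). The estimator of Ref. [6], which is at least as large as those of Refs. [4,5], is the same expression. The dissipation that they miss is

$$\dot S-\dot S_{\rm KLD}=\mathcal N[\sigma-\ell].\tag{1}$$

Our lower bounds on Eq. (1) use only the edges touching $H$ and the balance $\sum_yJ_{xy}=0$ at hidden states. We call this part an *open network*. Its weights $p_x>0$ need not be normalized, and each hidden state is connected to some port.

### B. Adding the time-symmetric waiting times

Let $\dot S_{\min}[n]$ be the infimum of $\dot S_H$ over open networks with total duration density $\sum_{ab}n_{ab}=n$. Define

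$$\Phi(\omega)=\int_0^\infty n(t)\,(1-e^{i\omega t})\,dt,\qquad B[n]=\sup_{\omega>0}\frac{\big(|\Phi-\omega\Phi'|-\operatorname{Re}\Phi\big)_+^2}{\operatorname{Re}\Phi},\tag{2}$$

with $B[0]=0$.

**Theorem 1.** *We have $\dot S_{\min}[n]\ge B[n]$. Moreover, partition the ports into groups $G$, and let $n_G=\sum_{a,b\in G}n_{ab}$ and $D_G=\sum_{a,b\in G}\mathcal N_{ab}[\ell]$. Then*

$$\dot S\ge\dot S_{\rm KLD}+\sum_G\big(\dot S_{\min}[n_G]-D_G\big)_+ .\tag{3}$$

*In particular, taking each port as its own group,*

$$\dot S\ge\dot S_{\rm KLD}+\sum_aB[n_{aa}].\tag{4}$$

Equation (4) uses the same record as $\dot S_{\rm KLD}$ and is never weaker. The added terms come from passages that return to their starting state, which contribute nothing to $\dot S_{\rm KLD}$.

The functional $B$ vanishes for mixtures of exponentials. It is positive for every sum of two distinct exponentials with a negative amplitude. For a density with total rate $\nu$ and relative variance $\epsilon^2$, it is at least $2\nu(1-33\epsilon^2)_+^2/\epsilon^2$.

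The dwell time bounds of Refs. [8,13] also bound $\dot S_{\min}$, because merging all ports into one state closes an open network without raising its dissipation. Equation (3) therefore allows either of them to be added to $\dot S_{\rm KLD}$ in place of $B$.

### C. A convolution theorem for waiting times

The uncertainty relation can be viewed as a Cramér–Rao inequality for a parameter that scales all currents [11,16]. In statistics, that inequality is strengthened by the convolution theorem of Hájek and its mixed normal version [17,18], which constrain the whole distribution of an error. We prove a thermodynamic counterpart. Throughout, $Z$ is a standard normal variable independent of everything else.

**Theorem 2.** *For every open network and every $0<r\le1$, there is a measure $\mathcal M$ of mass at most $2\nu$ on tuples $(a,b,\sigma,M,v,u)$, with $v>0$, that has the following properties. For all real $\omega,\eta$,*

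$$\Big|\mathcal N_{ab}\big[e^{i\omega T+i\eta\sigma}\big]-\mathcal M_{ab}\big[e^{i\omega M-\omega^2v/2+i\eta\sigma}\big]\Big|\le4\nu r ,\tag{5}$$

*both for each pair $a,b$ and after summing over all pairs inside the modulus. Furthermore,*

$$\frac{M^2}{v}=u\Big(\frac\sigma2+\frac1{r^2}\Big),\qquad\mathcal M[(u-1)^2]\le3\nu r^2,\tag{6}$$

$$\mathcal M\Big[\frac{M^2}{v}\Big]\le\frac{1+r^2}{2}\,\dot S_H+\frac{3\nu}{r^2}.\tag{7}$$

Thus every waiting time distribution is close to a mixture of Gaussians $M+\sqrt v\,Z$ whose precisions $M^2/v$ are set by the entropy produced. The constants do not depend on the size, topology or rates of the network.

The theorem gives bounds at finite precision. Suppose a real function $\varphi(t)=\int e^{i\omega t}\kappa(d\omega)$ satisfies $\mathbb E\,\varphi(M+\sqrt vZ)\le M^2/v$ for all $M$ and $v$. Then

$$\frac{1+r^2}2\,\dot S_H\ge\mathcal N[\varphi(T)]-4\nu r\|\kappa\|-\frac{3\nu}{r^2},$$

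where $\|\kappa\|$ is the total variation norm.

For sharp timing, the errors disappear. Consider any family of open networks indexed by $\delta\to0$, with fixed ports and bounded $\nu$. Fix $a$, $b$ and $\tau>0$, and put

$$Y=\frac{T-\tau}{\delta\tau},\qquad s=\delta^2\sigma .$$

**Corollary.** *Every nonzero vague limit point of the distribution of $(Y,s)$ under $\mathcal N_{ab}$ is, up to its total mass, the law of a pair*

$$\big(M+\sqrt{2/s}\;Z,\ s\big),\qquad s>0,\tag{8}$$

*with $Z$ independent of $(M,s)$.*

The hidden network may add any noise $M$ to the duration, but it cannot remove or reshape the Gaussian part.

### D. Hidden networks with sharp peaks

We now turn Eq. (8) into a bound that involves only observed quantities. Consider finitely many distinct triples $(a_j,b_j,\tau_j)$ with $\tau_j>0$. A family of networks has a *peak* at the $j$th triple, with rate $\nu_j>0$, shape $Y_j$ and irreversibility $g_j\ge0$, if

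$$\mathcal N_{a_jb_j}[\varphi(Y)]\to\nu_j\,\mathbb E\varphi(Y_j),\qquad\mathcal N_{a_jb_j}\big[\varphi(Y)\min(1,|\delta^2\ell-g_j|)\big]\to0\tag{9}$$

for every continuous $\varphi$ of compact support, with $Y=(T-\tau_j)/(\delta\tau_j)$. The shape $Y_j$ is any real random variable and need not have moments. Apart from bounded $\nu$, nothing is assumed about the remaining passages.

Define

$$\Delta(Y,g)=\inf\Big\{\mathbb E\Big[\Big(\frac2v-g\Big)_+\Big]:\ Y\overset{d}{=}M+\sqrt v\,Z\Big\}.\tag{10}$$

The infimum runs over random pairs $(M,v)$ with $v>0$, and it is infinite if there are none.

**Theorem 3.** *Every family with bounded $\nu$ and the peaks (9) satisfies*

$$\liminf_{\delta\to0}\ \delta^2\big(\dot S-\dot S_{\rm KLD}\big)\ \ge\ \sum_j\nu_j\,\Delta(Y_j,g_j).\tag{11}$$

*Conversely, suppose that $\sum_j\nu_j\tau_j<1$ and that $g_j=g_{a_jb_j}$ for some antisymmetric matrix $g_{ab}$. Then there is a family of finite networks with these peaks and bounded $\nu$ for which $\delta^2(\dot S-\dot S_{\rm KLD})$ converges to the right side of Eq. (11).*

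This is our main result. The first condition in the converse says that the peaks do not occupy all of the time. The second holds, for instance, if all $g_j$ vanish. In the optimal networks, when the right side of Eq. (11) is finite, $\delta^2\dot S_{\rm KLD}\to\sum_j\nu_jg_j$. Hence Eq. (11) gives the exact leading-order minimum of the total dissipation.

The correction $\Delta(Y,g)$ vanishes if and only if $g>0$ and $Y\overset d=M+\sqrt{2/g}\,Z$ for some $M$. The KLD estimator can therefore be asymptotically exact only if every peak is blurred by a Gaussian whose width matches its observed irreversibility. For peaks that are about equally frequent in both directions, $g_j=0$ and the correction is always positive.

An explicit estimator follows from the characteristic function $\chi(\omega)=\mathbb Ee^{i\omega Y}$:

$$\Delta(Y,g)\ \ge\ 2\int_0^\infty\omega\,|\chi(\omega)|\,d\omega-g .\tag{12}$$

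At $g=0$ this is an equality for every scale mixture of Gaussians. We also have $\Delta(Y,0)\ge2/\operatorname{Var}Y$, which recovers the leading order of the variance bounds [8,9]. The table compares the two.

| Shape $Y$ | Optimal cost $\Delta(Y,0)$ | Variance bound $2/\operatorname{Var}Y$ |
|---|---|---|
| Gaussian of variance $v$ | $2/v$ | $2/v$ |
| Doublet $\pm m+Z$, equal weights | $2$ | $2/(1+m^2)$ |
| Standard logistic | $7\zeta(3)/\pi^2$ | $6/\pi^2$ |
| Student, $d>2$ degrees of freedom | $2$ | $2(d-2)/d$ |
| Standard Cauchy | $2$ | $0$ |
| Standard Laplace | $\infty$ | $1$ |
| Uniform on $[-1,1]$ | $\infty$ | $6$ |

For example, a return time peak with a Lorentzian shape of relative half-width $\delta$ costs $2/\delta^2$ per passage. Irreversibility and variance detect none of this cost. For the last two shapes, the cost grows faster than any multiple of $\delta^{-2}$.

The lower bounds also apply when no state is individually resolved. For any two-valued signal, take one level as $H$ and merge the states of the other into a single port.

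### E. Molecular motors

Consider a motor on a periodic track whose position is observed and whose internal state is hidden. Suppose that all forward steps land in the same internal state, as in the power stroke model of Ref. [3]. One position then forms an open network with a rear port $-$ and a front port $+$, and Eq. (1) holds with the motor estimator of Ref. [3] (see Methods).

That estimator uses the dwell times between two steps in the same direction. Theorem 1 adds the dwell times at reversals:

$$\dot S\ge\dot S_{\rm KLD}+B[n_{++}]+B[n_{--}].\tag{13}$$

Here $n_{++}$ describes a backward step followed by a forward one, and $n_{--}$ the opposite order.

In the power stroke model, a passive and an active state interconvert at the rate $k_{\rm s}$. Suppose that the fuel makes the forward step from the active state faster than the passive forward step. Suppose also that it makes the backward step into the active state slower than the passive backward step. For large enough $k_{\rm s}$, the density $n_{++}$ is then a sum of two exponentials with a negative amplitude. Equation (13) is therefore strictly stronger than $\dot S_{\rm KLD}$, whether or not the motor is stalled. The lower bound (11) applies to such motors as well.

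## III. Discussion

The KLD estimator extracts all the information contained in the time asymmetry of a record. We have shown that the shape of the same waiting time distributions certifies further dissipation, and that the two contributions can be combined without double counting. For sharp peaks, the combination is optimal. The observed irreversibility limits how wide the Gaussian components of a peak can be, and the shape may force them to be narrower still. The missing dissipation is the price of that further narrowing.

The results have three limitations. First, Theorem 3 is a leading-order statement at bounded passage rate. Its optimal networks reproduce the limiting peaks, not a prescribed density at each $\delta$. Second, we have not proved attainment when peaks that connect the same ports have different irreversibilities. Third, although Theorems 1 and 2 hold at any precision, $B$ can be weaker than the bounds of Refs. [8,13] for broad distributions. In that case the larger bound should be used in Eq. (3). We have not studied estimation from finite records.

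## IV. Methods

### A. The passage measure and the KLD estimator

A passage $\gamma$ that visits the hidden states $x_1,\dots,x_m$ for times $t_1,\dots,t_m$ has the weight

$$\mathcal N(d\gamma)=\prod_{\rm jumps}F_{xy}\ \prod_{i=1}^m\frac{dt_i}{p_{x_i}}\exp\Big(-\frac{t_i}{p_{x_i}}\sum_yF_{x_iy}\Big).\tag{14}$$

In any open network, flux balance says that $p_x$ solves the nonsingular linear equations for the total time spent in $x$ under $\mathcal N$. The total number of jumps $x\to y$ is therefore $F_{xy}$, and $\mathcal N[\sigma]=\sum JA$ over the edges touching $H$.

Reversing a passage multiplies Eq. (14) by $e^{-\sigma}$. Hence $\mathcal N_{ab}[e^{-\sigma}f(T)]=\mathcal N_{ba}[f(T)]$, which gives $\mathcal N_{ab}[e^{\ell-\sigma}]=\mathcal N_{ab}[1]$. Also $\mathcal N[e^{-\sigma}]=\mathcal N[e^{-\ell}]=\nu$. By Jensen's inequality and $x_-\le e^{-x}$,

$$\mathcal N_{ab}[\sigma-\ell]\ge0,\qquad\mathcal N[(\sigma-\ell)_-],\ \ \mathcal N[\ell_-],\ \ \mathcal N[\sigma_-]\ \le\ \nu .\tag{15}$$

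To identify $\dot S_{\rm KLD}$, let $\nu_{ij}$ and $\nu_{ijk}$ be the rates of observed pairs and triples of states. The affinity term of Ref. [3] is

$$\dot S_{\rm aff}=\sum\nu_{ijk}\ln\frac{\nu_{ijk}}{\nu_{kji}}-\sum\nu_{ij}\ln\frac{\nu_{ij}}{\nu_{ji}} .$$

When $j$ is a port, $\nu_{ijk}=\nu_{ij}\nu_{jk}/\sum_l\nu_{jl}$. These triples count each edge between ports twice and each link between a port and $H$ once. What remains is

$$\dot S_{\rm aff}=\dot S_{\rm vis}+\sum_{ab}\nu_{aHb}\ln\frac{\nu_{aHb}}{\nu_{bHa}} .$$

The waiting time term of Ref. [3] is the sum of $\nu_{aHb}$ times the KLD between the normalized densities $n_{ab}$ and $n_{ba}$. Adding it gives $\dot S_{\rm vis}+\mathcal N[\ell]$.

### B. Splitting the passages

We prove Eq. (3) with a Doob transform at both ends of a passage. Let $h$ and $k$ equal $1$ on the ports in $G$ and $0$ on the other ports. At hidden states, let them solve

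$$\sum_yF_{xy}(h_y-h_x)=0,\qquad\sum_yF_{yx}(k_y-k_x)=0 .$$

Both are positive on the components of $H$ adjacent to $G$ and vanish on the other components. On the adjacent components, define

$$F'_{xy}=k_xF_{xy}h_y,\qquad p'_x=k_xp_xh_x .$$

The inflow and outflow at a hidden state $x$ both equal $k_xh_x\sum_yF_{xy}$. So this is an open network with ports $G$ and unchanged escape rates.

The factors $k$ and $h$ cancel in Eq. (14). The new passage measure is thus $\mathcal N$ restricted to $a,b\in G$. The entropy of each passage is unchanged, since it is the log ratio of the forward and reversed weights. Therefore

$$\sum_{a,b\in G}\mathcal N_{ab}[\sigma]\ge\dot S_{\min}[n_G].$$

Now split Eq. (1) into pairs of ports. Every pair contributes a nonnegative amount by Eq. (15), and the pairs within $G$ contribute at least $\dot S_{\min}[n_G]-D_G$. This proves Eq. (3). For a single port, $D_G=0$.

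### C. Forward and backward functions

We use a bilinear form that pairs the process with its time reverse, as in the potential theory of nonreversible chains [19]. Fix real $\omega$ and $\eta$, and set $z_{xy}=e^{i\eta A_{xy}}$ and $W=e^{i\omega T+i\eta\sigma}$. For functions on the open network, define

$$\mathfrak B(k,h)=\sum_{x,y}F_{xy}\,k_x(h_x-z_{xy}h_y)-i\omega\sum_{x\in H}p_xk_xh_x .$$

Choose port values $h_a=\xi_a$ and $k_a=\zeta_a$ of modulus at most one. Extend them to $H$ by

$$\sum_yF_{xy}(h_x-z_{xy}h_y)=i\omega p_xh_x,\qquad\sum_yF_{yx}(k_x-z_{yx}k_y)=i\omega p_xk_x .$$

Then $h_x$ is the expectation of $\xi_b$ times the phase accumulated from $x$ until exit. The function $k$ is its analogue for the reversed fluxes. In particular, $|h|,|k|\le1$.

By these equations and flux balance, $\mathfrak B(f,h)=\mathfrak B(k,f)=0$ whenever $f$ vanishes on the ports. This has two consequences. First, only the port terms survive in $\mathfrak B(k,h)$, so

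$$\mathfrak B(k,h)=\mathcal N[\zeta_a(\xi_a-W\xi_b)].\tag{16}$$

Second, $\mathfrak B(k,h)$ can be differentiated with respect to a parameter while holding $k$ and $h$ fixed.

We also need two energy identities. Expanding the square gives

$$\operatorname{Re}\mathfrak B(\bar h,h)=\sum_{\rm edges}c_{xy}|h_x-z_{xy}h_y|^2+\frac12\sum_{x,y}F_{xy}\big(|h_x|^2-|h_y|^2\big).$$

By flux balance, the last term is $\frac12\mathcal N[|\xi_a|^2-|\xi_b|^2]$. The left side is given by Eq. (16) with $\zeta=\bar\xi$. Repeating the argument for the reversed fluxes, we obtain

$$\begin{aligned}\sum_{\rm edges}c_{xy}|h_x-z_{xy}h_y|^2&=\tfrac12\mathcal N\big[|\xi_a-W\xi_b|^2\big],\\ \sum_{\rm edges}c_{xy}|k_x-z_{yx}k_y|^2&=\tfrac12\mathcal N\big[|\zeta_b-W\zeta_a|^2\big].\end{aligned}\tag{17}$$

Both sums are at most $2\nu$.

### D. The spectral bound

Take $\eta=0$ and $\xi=\zeta=1$. Then $\mathfrak B(k,h)=\Phi$, and both sums in Eq. (17) equal $\operatorname{Re}\Phi$. Differentiating in $\omega$ gives $\Phi'=-i\sum_Hp_xk_xh_x$, so

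$$\Phi-\omega\Phi'=\sum_{x,y}F_{xy}\,k_x(h_x-h_y).$$

Put $\beta_{xy}=J_{xy}/(2c_{xy})$. Then $F_{xy}=c_{xy}(1-\beta_{xy}^2)+F_{xy}\beta_{xy}$, and the first part is symmetric in $x,y$. It contributes

$$\sum_{\rm edges}c_{xy}(1-\beta_{xy}^2)(k_x-k_y)(h_x-h_y),$$

whose modulus is at most $\operatorname{Re}\Phi$ by the Cauchy–Schwarz inequality.

For the second part, $JA=4c\beta\operatorname{artanh}\beta\ge4c\beta^2$ gives $\sum_{x,y}F_{xy}\beta_{xy}^2\le\dot S_H/2$. Also $|k|\le1$ and $\sum_{x,y}F_{xy}|h_x-h_y|^2=2\operatorname{Re}\Phi$. A second use of Cauchy–Schwarz yields

$$|\Phi-\omega\Phi'|\le\operatorname{Re}\Phi+\sqrt{\dot S_H\operatorname{Re}\Phi}.$$

Hence $\dot S_H\ge B[n]$, which completes the proof of Theorem 1. A related frequency-domain bound for power spectra is due to Dechant [20].

For $n=\sum_mw_m\lambda_me^{-\lambda_mt}$ with $\lambda_m>0$, we have

$$\Phi-\omega\Phi'=-\omega^2\sum_m\frac{w_m}{(\lambda_m-i\omega)^2},\qquad\operatorname{Re}\Phi=\omega^2\sum_m\frac{w_m}{\lambda_m^2+\omega^2}.$$

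If all $w_m\ge0$, the triangle inequality gives $B=0$. For two terms with $w_1>0>w_2$ and $\lambda_1\ne\lambda_2$, the reverse triangle inequality is strict because the phases differ. Hence $B>0$.

For a density with mean $\tau$ and relative variance $\epsilon^2$, choose $\omega=2\pi/\tau$. Taylor's inequality applied to $e^{i\omega(T-\tau)}$ gives $|\Phi|\le2\pi^2\epsilon^2\nu$ and $\omega|\Phi'|\ge2\pi\nu(1-2\pi^2\epsilon^2-2\pi\epsilon^2)$. Since $2\pi^2+4\pi<33$, we obtain $B\ge2\nu(1-33\epsilon^2)_+^2/\epsilon^2$.

### E. Scaling the affinities

Let $\lambda_{xy}=J_{xy}/A_{xy}$, with $\lambda_{xy}=F_{xy}$ if $A_{xy}=0$. For real $\theta$, write $\alpha=\theta A_{xy}/2$ and define

$$F^\theta_{xy}=\lambda_{xy}\,e^{\alpha}\frac{\alpha}{\sinh\alpha}=\lambda_{xy}\,\alpha\coth\alpha+\frac{\theta J_{xy}}2 .\tag{18}$$

This is the Scharfetter–Gummel form of a flux [21], and $F^1=F$. It has currents $\theta J$ and affinities $\theta A$. With the same weights $p_x$, it defines an open network with passage measure $\mathcal N^\theta$. We always compute $\sigma$ with the original affinities, so $\mathcal N^\theta[\sigma]=\theta\dot S_H$.

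The passage rate $\nu_\theta$ is the sum of $\lambda\,\alpha\coth\alpha$ over the edges at the ports. Since $\alpha\coth\alpha$ increases with $|\alpha|$ while $\coth|\alpha|$ decreases,

$$\nu_\theta\le\nu\max(1,|\theta|).\tag{19}$$

**Lemma 1.** *Let $\Psi_\theta=\mathcal N^\theta[\zeta_a\xi_b\,e^{i\omega\theta T+i\eta\sigma}]$, with $|\zeta|,|\xi|\le1$. For all real $\theta$, $\omega$ and $\eta$,*

$$|\Psi_\theta-\Psi_1|\le4\nu|\theta-1| .$$

*Proof.* Let $\theta>0$. Dividing all fluxes by $\theta$ multiplies durations by $\theta$ and divides passage rates by $\theta$. Thus $\Psi^*_\theta=\Psi_\theta/\theta$ equals $\mathcal N[\zeta_a\xi_bW]$ evaluated in the network $F^\theta/\theta$. That network has passage rate $\nu^*=\nu_\theta/\theta$ and the fixed currents $J$. Only its symmetric part $c^*=\lambda\alpha\coth\alpha/\theta$ depends on $\theta$, and

$$\theta\,|\partial_\theta c^*|=\frac{2\alpha}{\sinh2\alpha}\,c^*\le c^* .$$

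Keeping the phases $z_{xy}$ fixed, we have

$$\partial_\theta\mathfrak B(k,h)=\sum_{\rm edges}\partial_\theta c^*_{xy}\,(k_x-z_{yx}k_y)(h_x-z_{xy}h_y).$$

By Eq. (17), its modulus is at most $2\nu^*/\theta$. The remaining term in Eq. (16) is $\mathcal N[\zeta_a\xi_a]=\sum_{a,y}\zeta_a\xi_aF^\theta_{ay}/\theta$, whose derivative has modulus at most $\nu^*/\theta$. Therefore

$$|\partial_\theta\Psi^*_\theta|\le\frac{3\nu^*}\theta\le\frac{3\nu}\theta\max(1,1/\theta).$$

For $\theta\ge1$, this gives $|\Psi^*_\theta-\Psi_1|\le3\nu(\theta-1)$, and $|\Psi_\theta-\Psi_\theta^*|\le\nu(\theta-1)$. For $0<\theta<1$, it gives $|\Psi_\theta-\theta\Psi_1|\le3\nu(1-\theta)$, and $|\theta\Psi_1-\Psi_1|\le\nu(1-\theta)$. For $\theta\le0$, the claim follows directly from Eq. (19). ∎

The next lemma is the reason for the choice (18). For diffusions, the analogous likelihood is Gaussian in $\theta$, and $Q$ is the entropic time of Ref. [22].

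**Lemma 2.** *For each passage $\gamma$, there is a probability law $\rho_\gamma$ on $[0,\infty)$, independent of $\theta$, such that*

$$\mathcal N^\theta(d\gamma)=\mathcal N^0(d\gamma)\int e^{\theta\sigma/2-\theta^2Q/4}\rho_\gamma(dQ).$$

*Proof.* Insert Eq. (18) into Eq. (14). Use its first form for the jumps and its second form for the escape rates, where the currents cancel by flux balance. The ratio to $\mathcal N^0$ is $e^{\theta\sigma/2}$ times

$$\prod_{\rm jumps}\frac\alpha{\sinh\alpha}\ \exp\Big[-\sum_i\frac{t_i}{p_{x_i}}\sum_y\lambda_{x_iy}(\alpha\coth\alpha-1)\Big].\tag{20}$$

Now use the classical expansions

$$\frac\alpha{\sinh\alpha}=\prod_{m\ge1}\Big(1+\frac{\alpha^2}{\pi^2m^2}\Big)^{-1},\qquad\alpha\coth\alpha-1=\sum_{m\ge1}\frac{2\alpha^2}{\alpha^2+\pi^2m^2}.$$

As a function of $\theta^2/4$, each factor in the first expansion is the Laplace transform of an exponential variable. Each term in the second is the Laplace exponent of a compound Poisson sum of exponential variables. The means of all these variables are summable. Hence Eq. (20) is the Laplace transform of their independent sum $Q$, whose law depends measurably on $\gamma$. ∎

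### F. Proof of the convolution theorem

We follow the Bayesian route to convolution theorems and give $\theta$ a normal prior with mean $1$ and variance $r^2$. Define

$$\mathcal M(d\theta,d\gamma,dQ)=\frac{e^{-(\theta-1)^2/2r^2}}{\sqrt{2\pi r^2}}\,e^{\theta\sigma/2-\theta^2Q/4}\,d\theta\,\rho_\gamma(dQ)\,\mathcal N^0(d\gamma).$$

By Lemma 2, its marginal on $(\theta,\gamma)$ is the prior times $\mathcal N^\theta$. Write $\mathbb E$ for the prior average. By Eq. (19), the mass of $\mathcal M$ is at most $\nu\,\mathbb E(1+|\theta-1|)\le2\nu$.

Given $(\gamma,Q)$, the variable $\theta$ is exactly Gaussian, with precision and mean

$$P=\frac Q2+\frac1{r^2},\qquad u=\frac1P\Big(\frac\sigma2+\frac1{r^2}\Big).$$

So $\theta T$ is conditionally Gaussian, with mean $M=uT$ and variance $v=T^2/P$. It follows that

$$\mathcal M\big[\zeta_a\xi_b\,e^{i\omega M-\omega^2v/2+i\eta\sigma}\big]=\mathbb E\Psi_\theta .$$

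Lemma 1 and $\mathbb E|\theta-1|\le r$ now give Eq. (5), taking $\zeta$ and $\xi$ to be indicators of ports or constants.

Next, $M^2/v=u^2P$, which is the identity in Eq. (6). Since $u$ is the conditional mean of $\theta$,

$$\mathcal M[(u-1)^2]\le\mathcal M[(\theta-1)^2]\le\nu\,\mathbb E\big[(\theta-1)^2+|\theta-1|^3\big]\le3\nu r^2 .$$

Finally, $\theta\sigma$ is $\mathcal M$-integrable by Eq. (15) applied to $\mathcal N^\theta$. We may therefore replace $u$ by $\theta$ in the mean of Eq. (6):

$$\mathcal M[M^2/v]=\tfrac12\mathbb E[\theta^2]\,\dot S_H+r^{-2}\,\mathbb E[\theta\nu_\theta].$$

Since $\mathbb E[\theta\nu_\theta]\le\nu\,\mathbb E[1+\theta^2]\le3\nu$, this proves Eq. (7) and Theorem 2.

For the Corollary, take $r^2=\delta$ and set $M'=(M-\tau)/(\delta\tau)$ and $v'=v/(\delta\tau)^2$. Equation (5) is uniform in $\omega$ and $\eta$. By Fourier inversion, for each smooth $\varphi$ of compact support,

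$$\mathcal N_{ab}[\varphi(Y,s)]-\mathcal M_{ab}\big[\mathbb E_Z\,\varphi(M'+\sqrt{v'}Z,s)\big]\to0 .$$

Pass to a further subsequence along which the distribution of $(M',v',s)$ under $\mathcal M_{ab}$ converges vaguely on $\mathbb R\times[0,\infty)\times\mathbb R$. The function inside the second bracket is continuous and vanishes at infinity, and the masses are bounded. The limit distribution of $(Y,s)$ is therefore that of $(M'+\sqrt{v'}Z,s)$ under the limit measure.

In the new variables, Eq. (6) reads

$$(1+\delta M')^2=u\,v'\,(s/2+\delta),$$

and $u\to1$ in measure. Thus $v's\to2$ in measure on every compact set of $(M',v',s)$. The limit measure is supported on $v's=2$, which is Eq. (8).

### G. The lower bound for sharp peaks

Choose a subsequence along which $\delta^2(\dot S-\dot S_{\rm KLD})$ tends to its lower limit, which we may assume is finite. By Eqs. (1) and (15), $\delta^2\mathcal N[|\sigma-\ell|]$ is bounded and $\delta^2\mathcal N[(\sigma-\ell)_-]\to0$.

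On each bounded window of $Y$ around peak $j$, Eq. (9) gives $\delta^2\ell\to g_j$ in measure. Hence $s=\delta^2\ell+\delta^2(\sigma-\ell)$ is tight on that window, and $(s-g_j)_-\to0$ in measure.

Along a further subsequence, the distribution of $(Y,s)$ converges vaguely to a measure $\mu_j$. By tightness, the $Y$-marginal of $\mu_j$ is $\nu_j$ times the law of $Y_j$. Moreover, $s\ge g_j$ almost everywhere. The Corollary then supplies a representation of $Y_j$ with $v=2/s$, so

$$\int(s-g_j)\,d\mu_j\ge\nu_j\,\Delta(Y_j,g_j).$$

For small $\delta$, bounded windows of distinct peaks contain disjoint sets of passages. Insert continuous compactly supported cutoffs in $(Y,s)$, let $\delta\to0$, and then remove the cutoffs by monotone convergence. This gives

$$\liminf\ \delta^2\mathcal N[(\sigma-\ell)_+]\ge\sum_j\int(s-g_j)\,d\mu_j .$$

Since the negative part is negligible, Eq. (11) follows.

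### H. Networks that attain the bound

Take a representation of $Y_j$ in Eq. (10). A Gaussian of variance $v>2/g_j$ is the sum of one of variance $2/g_j$ and an independent one, and the latter can be absorbed into $M$. We may thus assume

$$Y_j\overset d=M+\sqrt{2/s}\,Z,\qquad s\ge g_j,\quad s>0,$$

with cost $\mathbb E[s-g_j]$. We first treat the case in which $(M,s)$ takes finitely many values.

*One chain for each value.* For a value $(M,s)$ of probability $w$, put

$$I=\nu_jw,\qquad L=\lceil s/\delta^3\rceil,\qquad d=\frac{\tau_j(1+\delta M)}L,\qquad f=\frac I{1-e^{-\delta}} .$$

Join $a_j$ to $b_j$ by a chain of hidden states $0,\dots,L$. Its internal edges have forward flux $f$ and backward flux $f-I$. Its two end edges have forward flux $(1+\delta)I$ and backward flux $\delta I$. The weights are $p_0=fd$ and $p_i=Id$ for $i\ge1$.

The chain carries the current $I$. Every forward crossing produces the entropy

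$$\sigma_*=L\delta+2\ln(1+1/\delta)\ge s/\delta^2,$$

and $\delta^2\sigma_*\to s$. The chain dissipates at the rate $I\sigma_*$. Its total passage rate is $(1+2\delta)I$, and forward crossings have rate at least $I$. All its other passages therefore have rate $O(\delta)$.

*Duration of a crossing.* Consider a passage that enters at state $0$. Set $R(i)=id$. Set $R=0$ on exit through the first edge, and $R=Ld+fd/[(1+\delta)I]$ on exit through the last edge. At every hidden state, $\sum_yF_{xy}(R_y-R_x)=p_x$. Hence $R(x_t)-t$ is a martingale until exit, with jumps of size $O(\delta^2)$.

At interior states, its predictable quadratic variation grows at the rate

$$d\coth(\delta/2)=\frac{2\tau_j\delta^2}{s}\,(1+o(1)).$$

At the two end states, the rate is $O(\delta)$. The mean time spent in state $x$ is at most $p_x/I$. So the mean time at the two ends is $O(\delta^2)$, and the mean duration is $O(1)$.

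The final value of the martingale thus has variance $O(\delta^2)$. Since the passage is a crossing with probability $1-O(\delta)$, we have $T\to\tau_j$ in probability. The total quadratic variation divided by $\delta^2$ then tends to $2\tau_j^2/s$ in probability.

We use the martingale central limit theorem [23] in the following form. If the jumps tend uniformly to zero and the total predictable quadratic variation tends in probability to a constant, then the final value is asymptotically centered normal with that variance. Applied to our martingale divided by $\delta$, it gives

$$\frac{T-\tau_j}{\delta\tau_j}\ \Rightarrow\ M+\sqrt{2/s}\,Z .$$

The chains together satisfy the first condition in Eq. (9).

*Setting the irreversibility.* For each unordered pair of distinct ports that has a peak, choose the orientation with $g=g_{ab}\ge0$. Add one hidden state $x$ with

$$p_x=\delta,\qquad F_{ax}=F_{xb}=\delta,\qquad F_{xa}=F_{bx}=\delta e^{-g/2\delta^2}.$$

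It has passage rate $O(\delta)$ and dissipates $O(1/\delta)$. It ensures

$$n_{ab}(t)\ge\delta e^{-2t},\qquad n_{ba}(t)\ge\delta e^{-2t}e^{-g/\delta^2}.$$

All exit rates are $O(\delta^{-3})$, so all densities are $O(\delta^{-3})$ as well.

If $g=0$, these bounds give $\delta^2\ell\to0$ uniformly on bounded time intervals. If $g>0$, antisymmetry excludes peaks from $b$ to $a$. Every passage from $a$ to $b$ then has $\sigma\ge g/\delta^2$, so $\ell\ge g/\delta^2$. Together with the density bounds, this gives $\delta^2\ell\to g$ uniformly on bounded intervals. For $a=b$, both $\ell$ and $g$ vanish. This proves the second condition in Eq. (9).

*Cost.* We have $\delta^2\dot S_H\to\sum_j\nu_j\mathbb Es$. Equations (9) and (15) give $\liminf\delta^2\mathcal N[\ell]\ge\sum_j\nu_jg_j$. Therefore

$$\limsup\ \delta^2\,\mathcal N[\sigma-\ell]\le\sum_j\nu_j\,\mathbb E[s-g_j].$$

The total hidden weight tends to $\sum_j\nu_j\tau_j<1$, and we give the remaining probability to the ports. Direct edges between ports, with bounded fluxes and affinities, return the currents and connect the network. They add the same bounded amount to $\dot S$ and $\dot S_{\rm KLD}$.

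*General shapes.* Choose representations whose cost tends to $\Delta(Y_j,g_j)$. Approximate each $(M,s)$ by finitely valued pairs with $s\ge g_j$ and $s>0$, almost surely and with convergence of $\mathbb Es$. If $\Delta=\infty$, approximate instead $Y_j+Z/m$ with $m\to\infty$. Let the approximation improve sufficiently slowly as $\delta\to0$. The resulting diagonal family has bounded $\nu$, satisfies Eq. (9), and attains Eq. (11). This completes the proof of Theorem 3.

When the right side of Eq. (11) is finite, $\delta^2\dot S_H\to\sum_j\nu_j[g_j+\Delta(Y_j,g_j)]$ in this family. Hence $\delta^2\dot S_{\rm KLD}\to\sum_j\nu_jg_j$.

### I. Evaluating the cost of a shape

Every representation in Eq. (10) satisfies $|\chi(\omega)|\le\mathbb Ee^{-v\omega^2/2}$, with equality when $M$ is constant. Since $\int_0^\infty\omega e^{-v\omega^2/2}d\omega=1/v$, Eq. (12) and its equality case follow. Jensen's inequality gives $\mathbb E[2/v]\ge2/\mathbb Ev\ge2/\operatorname{Var}Y$.

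The Student law, including the Cauchy case, is a scale mixture in which $1/v$ is a chi-squared variable divided by its mean. Its cost is therefore $2$. The logistic law has $\chi=\pi\omega/\sinh\pi\omega$, which is a scale mixture by the product expansion in Lemma 2. Its cost follows from $\int_0^\infty x^2dx/\sinh x=\frac72\zeta(3)$. For the Laplace and uniform laws, the integral in Eq. (12) diverges.

If $Y=M_0+\sqrt{v_0}\,Z$ with $M_0$ bounded, then $\ln\mathbb Ee^{\lambda Y}=v_0\lambda^2/2+O(\lambda)$ as $\lambda\to\infty$. This forces $v\le v_0$ almost surely in every representation. Hence $\Delta(Y,g)=(2/v_0-g)_+$, which covers the Gaussian and the doublet.

Finally, suppose $\Delta(Y,g)=0$. Then there are representations $M+\sqrt{2/s}\,Z$ with $s\ge g$ and $\mathbb E[s-g]\to0$. If $g=0$, the density of $Y$ would be bounded by $\sqrt{\mathbb Es/4\pi}\to0$, which is impossible. If $g>0$, the variables $M$ are tight, and a limit point gives $Y\overset d=M+\sqrt{2/g}\,Z$. The converse is immediate.

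### J. The motor as an open network

Let $H$ consist of the internal states at one position, and let $\nu_+$ and $\nu_-$ be the total rates of forward and backward steps. Join each internal state to the port $+$ by the fluxes of its steps to and from the next position. Join the landing state to the port $-$ by a single edge, with inflow $\nu_+$ and outflow $\nu_-$. This open network is balanced, and

$$\dot S_H=\dot S+(\nu_+-\nu_-)\ln\frac{\nu_+}{\nu_-}.$$

Let $\nu_{-+}$ and $\nu_{+-}$ be the rates of crossings in the two directions. They satisfy $\nu_{-+}-\nu_{+-}=\nu_+-\nu_-$. The affinity term of Ref. [3] is

$$(\nu_+-\nu_-)\ln\frac{\nu_{-+}/\nu_+}{\nu_{+-}/\nu_-}.$$

Adding its waiting time term gives $\dot S_{\rm KLD}=\mathcal N[\ell]-(\nu_+-\nu_-)\ln(\nu_+/\nu_-)$. Equation (1) follows, and Theorem 1 gives Eq. (13).

In the power stroke model, the hidden generator is a symmetric $2\times2$ matrix with off-diagonal entries $k_{\rm s}$. It has distinct eigenvalues and a positive slow eigenvector. Its fast eigenvector tends to $(1,-1)/\sqrt2$ as $k_{\rm s}\to\infty$.

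Let $e_1,e_2$ be the rates of backward steps into the passive and active states, and $o_1,o_2$ the rates of forward steps out of them. For large $k_{\rm s}$, the amplitude of the fast exponential in $n_{++}$ has the sign of $(e_1-e_2)(o_1-o_2)$. This is negative under the stated assumptions, so $B[n_{++}]>0$.
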